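\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TC}{{\sf TC}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\jd}{jd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\im}{im}

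\begin{document}

\title[A Mapping Theorem without Transversality]{A Mapping Theorem for Topological Complexity without Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grant, Lupton and Oprea bounded the (higher) topological complexity of $X$ from below by the category of spaces that map to $X$, provided the maps are injective on homotopy groups and have transverse images. We extend their bound to arbitrary maps, at the cost of a correction term. Rationally, this term is the global dimension of the fibre product of the homotopy Lie algebras, and it is best possible. We also obtain versions over any field and, under splitting hypotheses, for ordinary category. The more obvious corrections, by the dimension or the category of the intersection, fail by arbitrarily large amounts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Topological complexity \cite{Far} and its higher analogues \cite{Rud} measure the discontinuity that is unavoidable in planning motions in a space. We write them as $\TC(X)=\TC_2(X)$ and $\TC_n(X)$. As usual, $\cat$ is Lusternik-Schnirelmann category and $\secat$ is sectional category.

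Let $f_j\colon Y_j\to X$, $j=1,2$, be maps of connected spaces. Grant, Lupton and Oprea \cite{GLO} proved that
\begin{equation}\label{eq:GLO}
\cat(Y_1\times Y_2\times X^{n-2})\le \TC_n(X)
\end{equation}
if both maps are injective on all homotopy groups and their images are complementary. For simply connected rational spaces, they showed that injectivity and trivial intersection suffice. Carrasquel \cite[Th.6.1]{Car18} extended the rational statement to $n$ injective maps, two of which have trivially intersecting images. We ask what remains when the maps have kernels and their images meet.

Our first result is integral (Corollary~\ref{cor:integral}). In Section~\ref{sec:integral} we attach to a connected space $Z$ a number $\jd(Z)$. It is at most $r$ for a product of $r$ co-H-spaces, and at most $\cd\Gamma$ for $K(\Gamma,1)$. Write $\Omega_gX$ for the component of $\Omega X$ that contains a loop $g$, and $\Omega_0$ for the component of the constant loop.

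\begin{introtheorem}\label{T1}
Let $f_j\colon Y_j\to X$, $j=1,2$, be based maps of connected spaces, and put $\delta_g(a,b)=f_1(a)^{-1}\,g\,f_2(b)$ for loops $a,b,g$ in $Y_1,Y_2,X$. For $n\ge2$, the inequality
$$\cat(Y_1\times Y_2\times X^{n-2})\le \TC_n(X)+r$$
holds in each of the following cases.
\begin{enumerate}
\item Every $\delta_g\colon\Omega_0Y_1\times\Omega_0Y_2\to\Omega_gX$ has a left homotopy inverse, and $r=\sup_g\cd\Gamma_g$, where
$$\Gamma_g=\{(a,b)\in\pi_1(Y_1)\times\pi_1(Y_2)\mid f_{1\#}(a)=gf_{2\#}(b)g^{-1}\}.$$
\item The map $\delta_1\colon\Omega Y_1\times\Omega Y_2\to\Omega X$ has a right homotopy inverse, and $r=\jd(N)$, where $N$ is the homotopy pullback of $f_1$ and $f_2$.
\end{enumerate}
\end{introtheorem}

Under the hypotheses of \eqref{eq:GLO}, the space $N$ is contractible and either part applies with $r=0$. Part (1) allows any homomorphisms of fundamental groups, and does not ask the images to span. Part (2) allows kernels and intersections in all degrees. The same method extends Dranishnikov's inequality for a wedge \cite{Dra} to amalgams (Corollary~\ref{cor:amalgam}).

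Over a field $\kk$, no hypothesis is needed. Let $\cat_\kk\le\cat$ denote the module approximation to category, which we recall in Section~\ref{sec:field}. Theorem~\ref{thm:field} gives the following.

\begin{introtheorem}\label{T2}
Let $f_j\colon Y_j\to X$, $1\le j\le n$, be any maps of connected spaces, and put $Y=Y_1\times\cdots\times Y_n$. Then
$$\cat_\kk(Y)\le\TC_n(X)+\pd_{H_*(\Omega Y;\kk)}H_*\big((\Omega X)^{n-1};\kk\big),$$
where $\pd$ is projective dimension for the holonomy action.
\end{introtheorem}

Rationally, this becomes explicit (Theorem~\ref{thm:rational}). Write $L_X=\pi_*(\Omega X)\otimes\Q$. For a graded Lie algebra $K$, write $\gldim K$ for the global dimension of its enveloping algebra $UK$.

\begin{introtheorem}\label{T3}
Let $f_j\colon Y_j\to X$, $1\le j\le n$, be any maps of simply connected spaces of finite rational type, and let
$$K=\{(a_1,\dots,a_n)\in L_{Y_1}\times\cdots\times L_{Y_n}\mid f_{1\#}(a_1)=\cdots=f_{n\#}(a_n)\}.$$
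Then
$$\cat(Y_{1\Q})+\cdots+\cat(Y_{n\Q})\le\TC_n(X_\Q)+\gldim K.$$
\end{introtheorem}

For injective maps, $K$ is the intersection of all $n$ images. The rational theorems of \cite{GLO,Car18} are therefore instances of the case $K=0$. If $K$ consists of odd-dimensional homotopy classes and has finite dimension, then the correction is $\dim K$. If $K$ is free, even on infinitely many generators, then the correction is at most $1$. There is a companion statement for sectional category (Corollary~\ref{cor:secat}), which includes the following.

\begin{introcorollary}\label{C1}
For any map $f\colon Y\to B$ of simply connected spaces of finite rational type, we have $\cat(Y_\Q)\le\cat(B_\Q)+\gldim\ker(f_\#\colon L_Y\to L_B)$.
\end{introcorollary}

With zero kernel this is the mapping theorem of F\'elix and Halperin \cite{FH}. With $B=*$ it is their bound $\cat(Y_\Q)\le\gldim L_Y$.

Global dimension may be infinite when $K$ is finite-dimensional. For injective maps one would therefore hope for a dimension formula, with $\dim K$ or the category of the intersection as the correction. No such formula holds. For a pair of maps, call $\cat(Y_{1\Q})+\cat(Y_{2\Q})-\TC(X_\Q)$ the \emph{defect}. Theorems~\ref{thm:sharp} and~\ref{thm:counter} show the following.

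\begin{introtheorem}\label{T4}
Let $n=2$, and let $K$ be a positively graded Lie algebra of finite type.
\begin{enumerate}
\item Some pair of maps with fibre product $K$ has defect $\gldim K$.
\item If $\dim K$ and $\gldim K$ are finite, then both maps may be taken to be inclusions of retracts.
\item There are simply connected finite complexes $X=Y_1\cup_{S^2}Y_2$ with arbitrarily large defect, in which $Y_1$ and $Y_2$ are retracts and their rational homotopy groups meet in a single line in $\pi_2(X)\otimes\Q$.
\end{enumerate}
\end{introtheorem}

We mention some related work. For aspherical spaces, the case of trivial intersection is treated in \cite{GLO2,FO}, and lower bounds with a correction given by the cohomological dimension of intersections of conjugates appear in \cite{EFMO}. Homological invariants of the holonomy module were related to category in \cite{FHT92,Kur}, and other rational bounds for the category of a total space are in \cite{CFJP}. We take from \cite{GLO} the idea of pulling back the diagonal along a product of maps. In \cite{GLO} the resulting fibration is nulhomotopic. Here it need not be, and the point is to bound the difference between its sectional category and the category of its base.

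Section~\ref{sec:integral} contains the integral results, Section~\ref{sec:field} those over a field, and Section~\ref{sec:rational} the rational ones. In Section~\ref{sec:example} we compute $\TC$ for a family of finite complexes on which the rational bound of \cite{GLO} falls short. Section~\ref{sec:optimal} is devoted to Theorem~\ref{T4}.

We close the introduction with conventions and standard facts; see \cite{CLOT,FHT}. The spaces in our statements have the homotopy type of CW complexes, and the base of a fibration is taken to be one. All invariants are normalized, so that $\cat(*)=0$. Thus $\TC_n(X)$ is the sectional category of the diagonal $X\to X^n$, and $\cat(Y)$ is that of the based path fibration $\cP Y\to Y$. Sectional category does not increase under homotopy pullback or under rationalization of simply connected spaces. If $g$ factors through $g'$, then $\secat(g')\le\secat(g)$. By Schwarz \cite{Sch}, a fibration with fibre $F$ has $\secat\le m$ exactly when its $(m+1)$-fold fibrewise join has a section. The fibre $F^{*(m+1)}$ of this join is $2m$-connected if $F$ is connected.

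Given $f_j\colon Y_j\to X$, $1\le j\le n$, we always write
\begin{equation}\label{eq:q}
q\colon N\longrightarrow Y=Y_1\times\cdots\times Y_n
\end{equation}
for the fibration obtained by pulling back the diagonal. Then $\secat(q)\le\TC_n(X)$. The fibre of $q$ is $(\Omega X)^{n-1}$, and by \cite[Prop.2.1]{GLO} the connecting map is
\begin{equation}\label{eq:delta}
\delta(a_1,\dots,a_n)=\big(f_1(a_1)^{-1}f_2(a_2),\dots,f_{n-1}(a_{n-1})^{-1}f_n(a_n)\big).
\end{equation}

\section{An integral lower bound for (higher) topological complexity}\label{sec:integral}

For a map $P\to B$, let $J(P)\to B$ be the fibrewise Milnor join of countably many copies of $P$. Its points are finite convex combinations $e=\sum_{i\ge0}t_ip_i$ of points in one fibre. It has the coarsest topology for which each $t_i$ is continuous and each $p_i$ is continuous where $t_i>0$. Let $|e|+1$ be the number of non-zero coefficients of $e$.

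We picture $e$ as a subdivision of $[0,1]$ into consecutive intervals of lengths $t_0,t_1,\dots$, labelled by the $p_i$. For $0<\tau<1$, restricting to $[0,\tau]$ and to $[\tau,1]$ and rescaling gives points $e^-_\tau$ and $e^+_\tau$ of $J(P)$. They depend continuously on $(e,\tau)$. At most one interval is cut, so
\begin{equation}\label{eq:cut}
|e^-_\tau|+|e^+_\tau|\le|e|.
\end{equation}

\begin{definition}
An \emph{$r$-truncation} of $P\to B$ is a map $\phi\colon J(P)\to J(P)$ over $B$ with $|\phi(e)|\le\min\{|e|,r\}$ for all $e$. The \emph{join dimension} $\jd(Z)$ of a connected space $Z$ is the least $r$ for which $\cP Z\to Z$ has an $r$-truncation.
\end{definition}

Truncations pull back. If there are maps $P\to P'$ and $P'\to P$ over $B$, then composing with the induced maps of joins turns an $r$-truncation of $P$ into one of $P'$.

\begin{proposition}\label{prop:trunc}
Let $q\colon N\to Y$ be a fibration with $Y$ connected. If $q^*\cP Y\to N$ has an $r$-truncation, then $\cat(Y)\le\secat(q)+r$.
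\end{proposition}

\begin{proof}
The truncation is a continuous family of self-maps $\phi_\nu$ of the fibre of $J(\cP Y)$ over $q(\nu)$, for $\nu\in N$. For $e$ in that fibre and $0\le\tau\le1$, put
$$h(\nu,e,\tau)=\tau\,\phi_\nu(e^-_\tau)\oplus(1-\tau)\,e^+_\tau.$$
Here $\oplus$ places the first summand in the even positions and the second in the odd positions, and a summand with coefficient $0$ is omitted. The map $h$ is continuous, and $h(\nu,e,0)$ does not depend on $\nu$. By \eqref{eq:cut},
$$|h(\nu,e,\tau)|\le|e|+1,\qquad |h(\nu,e,1)|\le r.$$

Let $s_i\colon U_i\to N$, $0\le i\le m$, be local sections over an open cover of $Y$. Choose $\tau_i\colon Y\to[0,1]$, with support in $U_i$, such that $\max_i\tau_i=1$ everywhere. As $Y$ has a countable numerable cover by sets contractible in $Y$, there is a section $e_0$ of $J(\cP Y)$. Define further sections by
$$e_{i+1}(y)=h\big(s_i(y),e_i(y),\tau_i(y)\big),$$
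using the common value at $\tau=0$ outside $U_i$. At each $y$, one of these $m+1$ steps brings $|e_i(y)|$ down to at most $r$, and each later step adds at most $1$. Hence $e_{m+1}=\sum t_ip_i$ satisfies $|e_{m+1}(y)|\le m+r$ for all $y$.

For a finite non-empty set $S$ of indices, let $V_S$ be the open set where $\min_{i\in S}t_i>\max_{i\notin S}t_i$. Each $V_S$ carries a section of $\cP Y$. Those with $S$ of a given cardinality are disjoint, and those with $S$ of cardinality at most $m+r+1$ cover $Y$. So $\cat(Y)\le m+r$.
\end{proof}

\begin{lemma}\label{lem:jd}
Let $Z$ and $Z'$ be connected spaces and $\Gamma$ a group.
\begin{enumerate}
\item If $\cat(Z)\le1$, then $\jd(Z)\le1$.
\item $\jd(Z\times Z')\le\jd(Z)+\jd(Z')$.
\item $\jd K(\Gamma,1)\le\cd\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J_1\subseteq J(\cP Z)$ be the join of the first two copies. It is a fibration over $Z$ with connected fibres, and it has a section $\sigma$. Since $\cP Z$ is contractible, any two maps $\cP Z\to J_1$ over $Z$ are vertically homotopic. Choose a vertical homotopy $h_t$ that is the map given by $\sigma$ for $t\le2/3$, and the inclusion of the first copy for $t=1$. Put $\phi(e)=h_{t_i}(p_i)$, where $t_i$ is a largest coefficient of $e$. This is a $1$-truncation.

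(2) Let $\phi$ and $\phi'$ be an $r$-truncation and an $r'$-truncation for $Z$ and $Z'$. Given $e\in J(\cP Z\times\cP Z')$, project $e^-_{1/2}$ to $J(\cP Z)$ and apply $\phi$ to obtain $c$. Project $e^+_{1/2}$ to $J(\cP Z')$ and apply $\phi'$ to obtain $c'$. Send $e$ to the common refinement of the subdivisions $c$ and $c'$, labelled by pairs and indexed by a fixed enumeration of pairs of indices. This has at most $|c|+|c'|+1$ intervals of positive length, and $|c|+|c'|\le\min\{|e|,r+r'\}$ by \eqref{eq:cut}.

(3) The path fibration and the universal cover of $K(\Gamma,1)$ map to each other over the base. So it suffices to find a $\Gamma$-map $\phi\colon J(\Gamma)\to J(\Gamma)$ with $|\phi(e)|\le\min\{|e|,r\}$, where $r=\cd\Gamma$. Let $S$ be $J(\Gamma)$ with its CW topology, a contractible free $\Gamma$-complex. Replacing $t_i$ by $\max\{0,t_i-\frac12\max_jt_j\}$ and normalizing gives a continuous $\Gamma$-map $J(\Gamma)\to S$ that does not increase $|e|$. There is also a $\Gamma$-map from $S$ to its $(r-1)$-connected skeleton $S^{(r)}$. For $r\ge2$ this follows by obstruction theory, and for $r\le1$ it follows because $\Gamma$ is free, by the Stallings--Swan theorem. Make this map cellular and compose.
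\end{proof}

Call two maps $N\to Y$ and $N\to Z$ to connected spaces \emph{linked} if each is nulhomotopic on the homotopy fibre of the other. Equivalently, the pullbacks of $\cP Y$ and $\cP Z$ map to each other over $N$. Maps that factor through each other up to homotopy are linked.

\begin{theorem}\label{thm:integral}
Let $f_j\colon Y_j\to X$, $1\le j\le n$, be maps of connected spaces. Suppose that, on each component of $N$, the map $q$ of \eqref{eq:q} is linked to a map into a space of join dimension at most $r$. Then
$$\cat(Y_1\times\cdots\times Y_n)\le\TC_n(X)+r.$$
\end{theorem}

\begin{proof}
The hypothesis gives an $r$-truncation of $q^*\cP Y$ over each component of $N$. Apply Proposition~\ref{prop:trunc}.
\end{proof}

Suppose that $f_j=1_X$ for $j\ge3$. Then $N$ is the homotopy pullback of $f_1$ and $f_2$, and $q$ and the projection $N\to Y_1\times Y_2$ factor through each other. In this case it is enough to check the hypothesis for $n=2$.

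\begin{corollary}\label{cor:integral}
Theorem~\ref{T1} holds.
\end{corollary}

\begin{proof}
(1) Let $N_g$ be the component of $N$ that contains $\Omega_gX$. The image of its fundamental group in $\pi_1(Y)$ is $\Gamma_g$, which gives a map $\rho\colon N_g\to K(\Gamma_g,1)$. We show that $\rho$ and $q$ are linked, and then Lemma~\ref{lem:jd}(3) applies.

On each component of the fibre of $q$, the map $\rho$ is trivial on fundamental groups, and hence nulhomotopic. The homotopy fibre $\widehat N$ of $\rho$ is a component of the pullback of $N$ to the universal cover $\widetilde Y$. So we have a fibre sequence
$$\Omega\widetilde Y\xrightarrow{\ \delta_g\ }\Omega_gX\xrightarrow{\ j\ }\widehat N\longrightarrow\widetilde Y.$$
If $\lambda$ is a left inverse of $\delta_g$, then $(\lambda,j)\colon\Omega_gX\to\Omega\widetilde Y\times\widehat N$ is an equivalence. Thus $j$ has a right homotopy inverse, and $\widehat N\to\widetilde Y$ is nulhomotopic.

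(2) The fibre inclusion $\Omega X\to N$ is nulhomotopic, since its composite with $\delta_1$ is. Hence $N$ is connected and $q$ is linked to the identity of $N$.
\end{proof}

\begin{corollary}\label{cor:amalgam}
Let $X=Y_1\cup_ZY_2$, where the connected complex $Z$ is a subcomplex and a retract of each of the connected complexes $Y_1$ and $Y_2$. Then
$$\cat(Y_1\times Y_2\times X^{n-2})\le\TC_n(X)+\jd(Z).$$
\end{corollary}

\begin{proof}
Let $\rho_j\colon Y_j\to Z$ be retractions, and write $q=(q_1,q_2)$. The maps $q_1$ and $q_2$ are homotopic in $X$. Applying the retractions $1\cup\rho_2$ and $\rho_1\cup1$ of $X$ gives $q_1\simeq\rho_2q_2$ in $Y_1$ and $q_2\simeq\rho_1q_1$ in $Y_2$. It follows that $q$ and $\rho_1q_1\colon N\to Z$ factor through each other.
\end{proof}

\begin{remark}
Some splitting hypothesis is needed in Theorem~\ref{T1}. Take $X=S^3$, let $Y_1$ be its $3$-connective cover, and let $Y_2=*$. Then $f_1$ is split injective on each homotopy group and $\Gamma_g$ is trivial. But $Y_1$ has infinite cup-length mod $2$.
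\end{remark}

\section{Results over a field}\label{sec:field}

Fix a field $\kk$ of coefficients and a connected space $Y$. Choose a topological group $G\simeq\Omega Y$ with $BG\simeq Y$, and put $H=H_*(G)$. We work in the derived category of DG modules over $C_*(G)$, in the language of \cite{Chr}. A \emph{ghost} is a morphism that is zero on homology. An \emph{$s$-fold ghost} is a composite of $s$ ghosts, and a $0$-fold ghost is any morphism. If $H(P)$ is a projective $H$-module, then $P$ is a retract of a free module, and every ghost out of $P$ vanishes.

\begin{definition}
We let $\cat_\kk(Y)$ be the least $m$ such that every $(m+1)$-fold ghost out of the trivial module $\kk$ is zero.
\end{definition}

This is a form of module category; compare \cite{Kahl,Kur}. We prove below the two properties of it that we use, namely $\cat_\kk\le\cat$ and Lemma~\ref{lem:Hess}.

\begin{lemma}\label{lem:ghost}
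Let $P\to T\xrightarrow{t}T'\to\Sigma P$ be an exact triangle in which $t$ is a ghost, and suppose that $\pd_HH(P)\le r\le s$. Then every $(s+1)$-fold ghost $\gamma$ out of $T$ has the form $\gamma't$, with $\gamma'$ an $s$-fold ghost.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then the first ghost in $\gamma$ vanishes on $P$, and so it factors through $t$.

Let $r\ge1$. Represent the triangle by a short exact sequence $0\to S\to P\to T\to0$ of DG modules, with $T'=\Sigma S$. Since $t$ is a ghost, the homology sequence is short exact. Choose maps $Q_S\to S$ and $Q_T\to P$ from free modules such that $Q_S\to S$ and $Q_T\to T$ are onto in homology. Then so is $Q_S\oplus Q_T\to P$. The three mapping cones form a short exact sequence $0\to S_1\to P_1\to T_1\to0$.

The homology of each cone is the suspended kernel of the corresponding surjection. Hence $\pd_HH(P_1)\le r-1$, and the homology sequence of the cones is short exact by the snake lemma. So the connecting morphism $t_1\colon T_1\to\Sigma S_1$ is a ghost. The inclusions $u\colon T\to T_1$ and $u'\colon\Sigma S\to\Sigma S_1$ are ghosts, and $t_1u=u't$ by naturality.

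The first ghost in $\gamma$ vanishes on $Q_T$. Therefore $\gamma=\gamma_1u$ with $\gamma_1$ an $s$-fold ghost. By induction, $\gamma_1=\gamma_2t_1$ with $\gamma_2$ an $(s-1)$-fold ghost. Take $\gamma'=\gamma_2u'$.
\end{proof}

\begin{theorem}\label{thm:field}
For any fibration $q\colon N\to Y$ with non-empty fibre $F$, we have
$$\cat_\kk(Y)\le\secat(q)+\pd_HH_*(F).$$
\end{theorem}

The path fibration gives $\cat_\kk(Y)\le\cat(Y)$, and the fibration \eqref{eq:q} gives Theorem~\ref{T2}.

\begin{proof}
Put $m=\secat(q)$ and $r=\pd_HH_*(F)$. We may take $F$ to be a $G$-space and $N=EG\times_GF$. Let $T_j$ be the mapping cone of the augmentation $C_*(F^{*j})\to\kk$, with $T_0=\kk$. The inclusions $F^{*j}\subseteq F^{*(j+1)}$ are nulhomotopic, so they induce ghosts $T_j\to T_{j+1}$. These lie in exact triangles
$$P_j\longrightarrow T_j\longrightarrow T_{j+1},\qquad P_j=C_*(F^{*(j+1)},F^{*j}).$$
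The pair $(F^{*(j+1)},F^{*j})$ is equivariantly relatively homeomorphic to the product of $F$ with the pair formed by the cone on $F^{*j}$ and its base. Hence $H(P_j)\cong H_*(F)\otimes H(T_j)$, with the diagonal action. Over a Hopf algebra, the tensor product of a projective module with any module is projective. So $\pd_HH(P_j)\le r$.

By Schwarz's theorem, there is a $G$-map $EG\to F^{*(m+1)}$. This splits the augmentation in the derived category, so the composite $T_0\to T_{m+1}$ is zero. Now apply Lemma~\ref{lem:ghost} $m+1$ times, with $s=m+r,\dots,r$. We find that every $(m+r+1)$-fold ghost out of $T_0$ factors through $T_0\to T_{m+1}$, and so vanishes.
\end{proof}

\begin{remark}
One cannot replace $\cat_\kk$ by $\cat$ here, even by using all fields at once. The inclusion $S^3\to Sp(2)$ is pulled back from $*\to S^7$, so it has $\secat\le1$. The homology of its homotopy fibre $\Omega S^7$ is induced from the trivial module over $H_*(\Omega S^3)$, so it has projective dimension at most $1$. However, $\cat Sp(2)=3$ \cite{Schw}.
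\end{remark}

If $Y$ is simply connected and $F$ is connected, then $H_*(F)$ is a connected $H$-module coalgebra. Its projective dimension is controlled by the stabilizer of the unit. The argument is a variant of \cite[Th.4.4]{MM}, which is the case $H'=\kk$.

\begin{lemma}\label{lem:stab}
Let $H$ be a connected graded Hopf algebra and $C$ a connected $H$-module coalgebra. Suppose that $H'\subseteq H$ is a Hopf subalgebra for which $h\mapsto h\cdot1$ induces an injection $H\otimes_{H'}\kk\to C$. Then $\pd_HC\le\gldim H'$.
\end{lemma}

\begin{proof}
By \cite[Th.4.4]{MM}, $H$ has a homogeneous basis $\{h_i\}$ as a right $H'$-module. The elements $h_i\cdot1$ of $C$ are linearly independent.

Let $V$ be a non-negatively graded $H$-module with an $H$-linear coaction $\psi\colon V\to C\otimes V$. Put $V_0=\{v\mid\psi(v)=1\otimes v\}$. This contains the part of $V$ of lowest degree. For $v\in V_0$ we have $\psi(hv)=\sum h'\cdot1\otimes h''v$, where $\sum h'\otimes h''$ is the coproduct of $h$. It follows that $V_0$ is an $H'$-submodule and that $HV_0$ is a subcomodule.

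We claim that $H\otimes_{H'}V_0\to HV_0$ is an isomorphism. Suppose that $\sum h_iv_i=0$, with $v_i\in V_0$ not all zero. Let $d$ be the largest degree of an $h_i$ with $v_i\ne0$. The component of $\psi(\sum h_iv_i)$ in $C_d\otimes V$ is $\sum_{|h_i|=d}h_i\cdot1\otimes v_i$. This is non-zero, a contradiction.

Thus $\pd_HHV_0\le\gldim H'$. The quotient $V/HV_0$ is an object of the same kind as $V$, and it starts in a higher degree. Iterating from $V=C$ gives an exhaustive increasing filtration of $C$ whose quotients have projective dimension at most $\gldim H'$. By Auslander's lemma \cite{Aus}, so does $C$.
\end{proof}

\begin{corollary}\label{cor:modp}
Let $f_j\colon Y_j\to X$, $1\le j\le n$, be maps of simply connected spaces. Suppose that primitive classes $a_j\in H_*(\Omega Y_j;\kk)$ satisfy $f_{1*}(a_1)=\cdots=f_{n*}(a_n)$ only if they are all zero. Then $\cat_\kk(Y_1\times\cdots\times Y_n)\le\TC_n(X)$.
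\end{corollary}

\begin{proof}
By \eqref{eq:delta}, the coalgebra map $\delta_*$ is injective on primitives, and hence injective. Apply Lemma~\ref{lem:stab} with $H'=\kk$, and then Theorem~\ref{T2}.
\end{proof}

\section{Rational results}\label{sec:rational}

In this section, spaces other than fibres are simply connected and of finite rational type. We use Hess's theorem \cite{Hess} in the following form. If $\Lambda V$ is the minimal model of $Y$, and $\Lambda V\to\Lambda V/\Lambda^{>m}V$ has a left inverse in the derived category of $\Lambda V$-modules, then $\cat(Y_\Q)\le m$. The next lemma is a known consequence (see \cite{Kahl}), and we include a proof adapted to our definition.

\begin{lemma}\label{lem:Hess}
We have $\cat(Y_\Q)\le\cat_\Q(Y)$.
\end{lemma}

\begin{proof}
Let $\mathbb L$ be a connected Lie model of $Y$ of finite type. We may replace $C_*(\Omega Y)$ by $U\mathbb L$ \cite[\S26]{FHT}. Let $C=\Lambda s\mathbb L$ be the chain coalgebra of $\mathbb L$. Let $B=U\mathbb L\otimes_\tau C\simeq\Q$ be the acyclic construction, filtered by the submodules $B_j=U\mathbb L\otimes_\tau\Lambda^{\le j}s\mathbb L$.

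The $E^1$-term of this filtration is the standard resolution of $\Q$ over $UL_Y$. So the $E^2$-term for $B/B_{j-1}$ is concentrated in filtration $j$, and $H(B_j/B_{j-1})\to H(B/B_{j-1})$ is onto. In other words, each map $B/B_{j-1}\to B/B_j$ is a ghost. If $\cat_\Q(Y)\le m$, then $B\to B/B_m$ is zero, and so $B_m\to B$ has a right inverse in the derived category.

The functor $M\mapsto\mathrm{Hom}(C\otimes_\tau M,\Q)$ preserves quasi-isomorphisms. It takes values in modules over the Sullivan model $\Lambda W=\mathrm{Hom}(C,\Q)$ of $Y$. Since the twisting cochain $\tau$ is acyclic, it carries $B_m\to B$ to the projection $\Lambda W\to\Lambda W/\Lambda^{>m}W$, up to quasi-isomorphism. This projection therefore has a left inverse. A quasi-isomorphism $\Lambda V\to\Lambda W$ from the minimal model maps $\Lambda^{>m}V$ into $\Lambda^{>m}W$, so Hess's theorem applies.
\end{proof}

\begin{lemma}\label{lem:Lie}
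Let $L$ be a positively graded Lie algebra over $\Q$, and $C$ a connected $UL$-module coalgebra. Put $K=\{a\in L\mid a\cdot1=0\}$. Then $\pd_{UL}C\le\gldim K$.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the coalgebra $UL\otimes_{UK}\Q$ has space of primitives $L/K$. Its map to $C$ is injective on primitives, and hence injective. Apply Lemma~\ref{lem:stab} with $H'=UK$.
\end{proof}

We have $H_*(\Omega Y;\Q)=UL_Y$. So for any fibration $q$ over $Y$ with connected fibre $F$, these two lemmas and Theorem~\ref{thm:field} give
\begin{equation}\label{eq:rat}
\cat(Y_\Q)\le\secat(q)+\gldim\ker\big(L_Y\to H_*(F;\Q)\big).
\end{equation}
The map here is the connecting homomorphism followed by the Hurewicz homomorphism.

\begin{theorem}\label{thm:rational}
For any maps $f_j\colon Y_j\to X$, $1\le j\le n$, we have
$$\sum_{j=1}^n\cat(Y_{j\Q})\le\TC_n(X_\Q)+\gldim\big(L_{Y_1}\times_{L_X}\cdots\times_{L_X}L_{Y_n}\big).$$
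\end{theorem}

\begin{proof}
Apply \eqref{eq:rat} to the fibration \eqref{eq:q} of the rationalized maps. Its fibre is a connected rational H-space, so its Hurewicz homomorphism is injective. By \eqref{eq:delta}, the connecting homomorphism sends $(a_j)$ to $\big(f_{j+1\,\#}(a_{j+1})-f_{j\#}(a_j)\big)$. Its kernel is the stated fibre product. Finally, rational category is additive on products \cite{FHL}.
\end{proof}

\begin{corollary}\label{cor:secat}
Let $f\colon Y\to B$ be any map, and let $g\colon E\to B$ be injective on rational homotopy groups. Then
$$\cat(Y_\Q)\le\secat(g_\Q)+\gldim f_\#^{-1}(\im g_\#).$$
\end{corollary}

\begin{proof}
Let $F$ be the homotopy fibre of $g_\Q$. The map $\Omega B_\Q\to F$ is onto in homotopy, with kernel $\im g_\#$. As $\Omega B_\Q$ is a product of rational Eilenberg-Mac Lane spaces, some subproduct maps to $F$ by an equivalence. So the Hurewicz homomorphism of $F$ is injective. Apply \eqref{eq:rat} to the pullback of $g_\Q$ along $f_\Q$.
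\end{proof}

Taking $E=*$ gives Corollary~\ref{C1}.

\section{From rational bounds to integral values}\label{sec:example}

Recall that if $\pi_*(E)\otimes\Q$ lies in odd degrees and has finite dimension $r$, then $\cat(E_\Q)=\TC(E_\Q)=r$ \cite{JMP}.

\begin{theorem}\label{thm:bundle}
Let $T_1=T_2=(S^3)^b$, with $b\ge1$. The total space $X$ of any principal $SU(3)$-bundle over $B=T_1\vee T_2$ has $\TC(X)=2b+2$.
\end{theorem}

\begin{proof}
The Lie algebra $L_B$ is the free product of the abelian Lie algebras $L_{T_1}$ and $L_{T_2}$. It is generated in degree $2$, so the classifying map is zero on rational homotopy groups. Hence $L_X$ is an extension of $L_B$ by $K=L_{SU(3)}$, which has a basis in degrees $2$ and $4$. Let $Y_j$ be the restriction of $X$ to $T_j$. Then $L_{Y_j}$ is the preimage of $L_{T_j}$ in $L_X$, and $\cat(Y_{j\Q})=b+2$. The two preimages meet in $K$, and $\gldim K=2$. So Theorem~\ref{thm:rational} gives $\TC(X)\ge2(b+2)-2$.

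For the upper bound we use the group action, in the manner of \cite{Gra}. The diagonal of $X$ is a homotopy pullback of $B\to(X\times X)/SU(3)$. The target is an $SU(3)$-fibre bundle over $B\times B$, so it is $2$-connected and of dimension $6b+8$. Its category is therefore at most $\lfloor(6b+8)/3\rfloor=2b+2$.
\end{proof}

\begin{example}
Let $b=2k$, and choose the bundle so that its Chern class $c_3$ is a non-degenerate alternating form on each $H_3(T_j;\Q)$. Such bundles exist, since a rational map out of a product of spheres is realized after precomposing with self-maps of the spheres of non-zero degree. Then $\TC(X)=4k+2$. We show that no choice of maps in the rational theorem of \cite{GLO} gives more than $3k+3$.

Let $E\subseteq L_X$ be a subalgebra. The free product $L_B$ has the exact sequence
$$0\to UL_B\to(UL_B\otimes_{UL_{T_1}}\Q)\oplus(UL_B\otimes_{UL_{T_2}}\Q)\to\Q\to0.$$
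Regard its terms as $UE$-modules. Lemma~\ref{lem:Lie} gives
$$\gldim E\le\max\{\dim(E\cap K)+1,\ \dim(E\cap L_{Y_1}),\ \dim(E\cap L_{Y_2})\}\le2k+2.$$
Suppose that $E$ does not contain the line $K_4$. Then $E\cap L_{Y_j}$ lies in degree $2$, and it is isotropic for the bracket, which is a form of rank $2k$ on a space of dimension $2k+1$. So in this case $\gldim E\le k+1$. Of two subalgebras that meet trivially, one does not contain $K_4$. As $\cat(Y_\Q)\le\gldim L_Y$, the claim follows.
\end{example}

\section{Optimality of the correction term}\label{sec:optimal}

We now take $n=2$, and we first realize the correction term.

\begin{theorem}\label{thm:sharp}
Let $K$ be a positively graded Lie algebra of finite type. There is a pair of maps with fibre product $K$ and defect $\gldim K$. If $\dim K$ and $\gldim K$ are finite, then there is such a pair that consists of inclusions of retracts.
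\end{theorem}

\begin{proof}
Let $Z$ be the coformal rational space with $L_Z=K$. Then $\cat(Z)=\gldim K$ \cite{FH}. For the first assertion, take $Y_1=Z$ and $Y_2=X=*$.

Suppose that $\dim K$ and $r=\gldim K$ are finite. Then $H^*(Z;\Q)=\mathrm{Ext}_{UK}(\Q,\Q)$ is finite-dimensional, so $Z$ is elliptic. A coformal elliptic space has category equal to the rank of its odd homotopy groups \cite[\S10]{FH}. Thus $r=\dim K_{\rm even}$. Let $E\to Z$ realize the inclusion $K_{\rm even}\subseteq K$, so that $\cat(E)=\TC(E)=r$. Let $C_1$ and $C_2$ be copies of $\CP^k_\Q$, and form the space $W$ and the homotopy pushouts
$$W=E\times(C_1\vee C_2),\qquad X=Z\cup_EW,\qquad Y_j=Z\cup_E(E\times C_j).$$
Collapsing $C_2$ retracts $X$ onto $Y_1$ and sends $Y_2$ onto its retract $Z$, and symmetrically. So $L_{Y_1}\cap L_{Y_2}=K$. The composite $E\times C_j\to Y_j\to Z\times C_j$ is injective in homotopy, and the mapping theorem gives $\cat(Y_j)\ge r+k$.

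Put $m=r+2k$. The product inequality gives $\TC(W)\le m$. So the $(m+1)$-fold fibrewise join of the path fibration over $X\times X$ has a section over $W\times W$. Its fibre is rational and $2m$-connected. Since $H^*(X,W)\cong H^*(Z,E)$, the rational cohomology of $(X\times X,W\times W)$ vanishes above degree $2k+c$, with $c$ independent of $k$. For large $k$, the section therefore extends, and $\TC(X)\le m$. The defect is thus at least $r$, and it equals $r$ by Theorem~\ref{thm:rational}.
\end{proof}

A line in degree $1$ is a Lie algebra of infinite global dimension, since its enveloping algebra is exterior. We show that this one class permits an arbitrarily large defect.

Fix an integer $\ell\ge1$, and put
$$a=6\ell,\qquad d=12a-5,\qquad m=8a-2-\ell.$$
Note that $2m\ge d+2$. Consider the minimal algebra
$$A=\Lambda(x,z,y_0,y_1,y_2),\qquad |x|=|z|=2,\quad Dx=Dz=0,\quad Dy_i=x^{(2-i)a}z^{ia}.$$
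The projection
$$A\longrightarrow\bar A=\Q[x,z]/(x^{2a},z^{2a})\otimes\Lambda(y_1)$$
that kills $y_0$ and $y_2$ is a quasi-isomorphism. So $A$ is elliptic, of formal dimension $d$, and its fundamental class is detected by the coefficient of $x^{2a-1}z^{2a-1}y_1$. Let $Y$ be a simply connected, $d$-dimensional finite complex with model $A$. We may assume that it contains a subcomplex $S^2$ on which $x$ is non-zero and $z$ is zero. The cocycle $x^{a-1}z^{2a-1}(x^ay_1-z^ay_0)$ represents the fundamental class and has word length $4a-1$. Therefore
\begin{equation}\label{eq:catY}
\cat(Y_\Q)\ge4a-1.
\end{equation}

Put $R=A\otimes A$, and mark the generators of the second factor with primes. The diagonal map $\sigma\colon S^2\to Y\times Y$ is modelled by a surjection $R\to\Q[x]/(x^2)$. Its kernel is
$$I=(u,\ x^2,\ z,\ z',\ y_0,y_1,y_2,\ y_0',y_1',y_2'),\qquad u=x-x'.$$

\begin{lemma}\label{lem:exact}
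Every cocycle $\omega\in I^{m+1}$ of degree $2d$ is exact in $R$.
\end{lemma}

\begin{proof}
Grade $R$ by word length in the odd generators. Give it also two weights, for which $x$ and $x'$ have weight $(1,0)$, $z$ and $z'$ have weight $(0,1)$, and $D$ has weight $(0,0)$. The ideal $I$ and the differential are homogeneous for these gradings. The top monomial of $\bar A\otimes\bar A$ has odd length $2$ and weight $(6a-2,6a-2)$, so we may assume that $\omega$ does too. Write
$$\omega=\omega_{20}+\omega_{11}+\omega_{02},\qquad\omega_{11}=\sum_{i,j}g_{ij}\,y_iy_j',$$
according to the lengths in the $y_i$ and in the $y'_j$. It is enough to show that $g_{11}=0$.

The polynomial $g_{ij}$ has total degree $8a-4$, and it has degree $(2+i+j)a-2$ in $x$ and $x'$. It lies in $(u,x^2,z,z')^{m-1}$. A monomial $u^\alpha x^\beta z^\gamma z'^{\gamma'}$ of degree $8a-4$ lies in this ideal only if $8a-4-\lceil\beta/2\rceil\ge m-1$, that is, only if $\beta\le2\ell-2$. Hence
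$$g_{ij}=u^{(2+i+j)a-2\ell}\,p_{ij},$$
where $p_{ij}$ is homogeneous of degree $2\ell-2$ in $x$ and $x'$.

Write $D=D_1+D_2$ for the differentials of the two factors. As $\omega$ is a cocycle, $D_1\omega_{11}+D_2\omega_{02}=0$. Applying $D_2$ gives $\sum g_{ij}\,Dy_i\,Dy_j'=0$. Set $x'=1$ and divide by $(x-1)^{2a-2\ell}$. We obtain
$$\sum_{s=0}^4(x-1)^{sa}P_s=0,\qquad P_s=\sum_{i+j=s}x^{(2-i)a}z^{ia}z'^{ja}\,p_{ij}.$$
As a polynomial in $x$ over $\Q(z,z')$, each $P_s$ has at most $3(2\ell-1)<a$ terms. By the Vandermonde determinant, a non-zero polynomial with $t$ terms vanishes at $x=1$ to order less than $t$. Now if $P_0,\dots,P_{s-1}$ are zero, then $(x-1)^a$ divides $P_s$, and so $P_s=0$. Thus $P_2=0$. The three summands of $P_2$ have no power of $x$ in common, because $2\ell-2<a$. So $p_{11}=0$.
\end{proof}

\begin{lemma}\label{lem:sigma}
We have $\secat(\sigma_\Q)\le m$.
\end{lemma}

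\begin{proof}
Let $R\to R\otimes\Lambda W$ be a minimal relative model of $R\to R/I^{m+1}$. By \cite[Prop.1]{Car15}, it suffices to find a retraction of DG algebras $R\otimes\Lambda W\to R$. We combine a duality argument as in \cite{FHL} with a stable range argument as in \cite{Jes}.

By Lemma~\ref{lem:exact}, the fundamental class of $R$ survives in $R\otimes\Lambda W$. Choose a chain map $\lambda\colon R\otimes\Lambda W\to\Q$ of degree $-2d$ that is non-zero on it. Then $v\mapsto\lambda(v\cdot-)$ is an $R$-linear map $R\otimes\Lambda W\to\mathrm{Hom}(R,\Q)$. Its restriction to $R$ is a quasi-isomorphism, by Poincar\'e duality. Lifting through this quasi-isomorphism gives an $R$-linear chain map $\rho\colon R\otimes\Lambda W\to R$ that extends the identity.

The ideal $I^{m+1}$ starts in degree $2m+2$ or higher, so $W=W^{\ge2m+1}$. For $w\in W^{\le4m}$, it follows that $Dw\in R\oplus(R^+\otimes W)$. Hence $w\mapsto\rho(w)$ defines a retraction of DG algebras on $R\otimes\Lambda(W^{\le4m})$. The obstructions to extending it lie in $H^{>4m}(R)$, which is zero because $4m\ge2d$.
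\end{proof}

\begin{theorem}\label{thm:counter}
Let $Y_1$ and $Y_2$ be copies of $Y$, and put $X=Y_1\cup_{S^2}Y_2$. Then $Y_1$ and $Y_2$ are retracts of $X$, their rational homotopy groups meet in the line $\pi_2(S^2)\otimes\Q$, and
$$\cat(Y_{1\Q})+\cat(Y_{2\Q})\ge\TC(X_\Q)+\ell.$$
\end{theorem}

\begin{proof}
The folding map gives the retractions. The rational homotopy groups of $Y$ lie in degrees $2$ and $4a-1$. In degree $2$, the Mayer--Vietoris sequence shows that the intersection is as stated. For degree $4a-1$, we use the model $A\times_{\Q[x]/(x^2)}A$ of $X$. Consider the minimal algebra $\Lambda(x,z,w,v_0,v_1,v_2)$, in which $x,z,w$ are cocycles of degrees $2,2,4$ and
$$Dv_0=w^a,\qquad Dv_1=x^az^a,\qquad Dv_2=z^{2a}.$$
It maps to the model of $X$ by
$$x\mapsto(x,x),\qquad z\mapsto(z,0),\qquad w\mapsto(x^2,0),\qquad v_i\mapsto(y_i,0).$$
The corresponding map out of $X_\Q$ is injective on $\pi_{4a-1}(Y_{1\Q})$ and zero on $\pi_{4a-1}(Y_{2\Q})$. So these groups meet trivially.

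By \eqref{eq:catY}, it remains to show that $\TC(X_\Q)\le m$. Let $\mathcal G\to X_\Q\times X_\Q$ be the $(m+1)$-fold fibrewise join of the path fibration, whose fibre is $2m$-connected. The map $\sigma_\Q$ factors through the homotopy pullback of the diagonal to each $(Y_i\times Y_j)_\Q$. By Lemma~\ref{lem:sigma}, the pullback of $\mathcal G$ to $X\times X$ therefore has a section over each of the four subcomplexes $Y_i\times Y_j$.

These subcomplexes overlap only within $O=(X\times S^2)\cup(S^2\times X)$, which has dimension $d+2\le2m$. There is a section over $O$, and any two sections over a subcomplex of $O$ are vertically homotopic. So we may deform the four sections until they agree with a fixed one on $O$. They then combine to give a lift $X\times X\to\mathcal G$. As $\mathcal G$ is a simply connected rational space, this lift extends to a homotopy section over $X_\Q\times X_\Q$.
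\end{proof}

\begin{remark}
Lemma~\ref{lem:sigma} also gives $\TC(Y_\Q)\le2\cat(Y_\Q)-\ell$, although $\pi_*(Y)\otimes\Q$ has dimension $5$. For pure elliptic spaces with differential of constant length, Hamoun, Rami and Vandembroucq \cite{HRV} proved that $\TC\le2\cat+\chi_\pi$ rationally, where $\chi_\pi$ is the homotopy Euler characteristic. The spaces $Y$ are of this kind and have $\chi_\pi=-1$, so the two sides of that inequality can be arbitrarily far apart.
\end{remark}

Theorem~\ref{thm:sharp} determines the best correction for arbitrary maps and every $K$. For injective maps, we have determined it only for the Lie algebras in parts (2) and (3) of Theorem~\ref{T4}. We leave the remaining cases open.

\begin{question}
Let $K$ be infinite-dimensional and of finite global dimension. Is the defect $\gldim K$ attained by a pair of maps that are injective on rational homotopy groups and whose images meet in $K$?
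\end{question}

\end{document}
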